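# Continuous Exchange Antisymmetry For Many Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a change of spin basis can turn the permutation symmetric state vectors of $n\ge2$ particles of spin $s$ in three dimensions into antisymmetric ones. We show that a continuous change exists, for every $n$, if and only if $s$ is half-integer. This follows from a general reduction: on any manifold, if the Bose and Fermi bundles are isomorphic for two particles, they are isomorphic for any number. We then prove that a continuous change acting on each spin separately requires $n$ to be odd and $2^{\lfloor\log_2 n\rfloor}$ to divide $2s+1$. Continuous rotations of the individual spin frames succeed only for $n=3$. We also prove York's conjecture that discontinuous, order dependent $2\pi$ rotations suffice for any mixture of particles, and we find the least rank they require.

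## 1 Introduction

In a paper on states of many particles [1], York treated fermion antisymmetry as an effect of the choice of spin quantization frames. Starting from permutation symmetric state vectors [2], he rotated individual frames through multiples of $2\pi$ according to "ranking sequences". This emulates the conventional symmetrization postulate (CSP) for up to three fermions, and he conjectured that it can be done for any number. His main result (see also [3]) is that emulation is impossible for three or more fermions if the rotation of each particle depends only on that particle and its place in the ordering. Jabs [4] also obtains the exchange sign from azimuthal rotations.

However, York's signs jump when two azimuthal angles cross, and his impossibility proof covers only such signs. The stronger question is whether a *continuous* change of basis can do the same job. In one dimension Girardeau's map does so [5], and in two dimensions flux attachment does [6]. For spinless particles in three dimensions it is impossible, because the fermionic line bundle is nontrivial [7, 8].

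For particles with spin, Berry and Robbins [9] obtain the exchange sign from a basis transported inside a larger space, a construction extended to all $n$ by Atiyah [10]. The resulting bundles were studied in [11, 12], and Maciążek and Sawicki [13] proposed K-theory as a tool for classifying the bundles of quantum statistics. On three-dimensional lattices there are Bose–Fermi transformations involving gauge fields, notably the non-abelian one of Huerta and Zanelli [14]. We have not found in this literature an answer to the continuous question for particles with spin, when no states are added.

Our conclusions are as follows, for $n\ge2$.

1. York's conjecture holds. For $n$ fermions and any number of bosons, the least maximal rank of an emulating scheme is $\lfloor n/2\rfloor$.
2. On any manifold, and with any bundle of internal states, if the Bose and Fermi bundles are isomorphic for two particles, then they are isomorphic for every number of particles.
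3. In $\mathbb R^3$ a continuous emulation exists for $n$ particles if and only if $s$ is half-integer. In $\mathbb R^d$, with $N$ internal states, one exists for all $n$ if and only if $2^{\lfloor (d-1)/2\rfloor}$ divides $N$.
4. In $\mathbb R^3$ a continuous emulation that acts on each spin separately exists only if $n$ is odd and $2^{\lfloor\log_2 n\rfloor}$ divides $2s+1$. These conditions are also sufficient, except possibly when $2s+1=2^{\lfloor\log_2 n\rfloor}$ and $n>2s+3$.
5. A continuous emulation by rotations of the individual frames exists if and only if $n=3$ and $s$ is half-integer.

Conclusions 2 and 3 are the principal results. Conclusions 4 and 5 are the continuous counterparts of York's impossibility theorem, and they allow each frame to depend on all the particles.

## 2 Defining Changes Of Spin Basis

### 2.1 Emulations

Let $N=2s+1$ and $V=\mathbb C^N$. Let $\Omega_n$ be the space of $n$-tuples $x=(x_1,\dots,x_n)$ of distinct points of $\mathbb R^3$, which may be momenta or positions. It is simply connected. A permutation $\pi$ acts on $\Omega_n$ by reordering the points, and on $V^{\otimes n}$ by the corresponding operator $P_\pi$.

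A wave function is symmetric if $\psi(\pi x)=P_\pi\psi(x)$, and antisymmetric if there is an extra factor $\operatorname{sgn}\pi$. A family of unitary operators $U(x)$ on $V^{\otimes n}$ takes the first kind to the second precisely when

$$U(\pi x)=\operatorname{sgn}(\pi)\,P_\pi U(x)P_\pi^{-1}.\tag{1}$$

We call such a family an *emulation*. It is a *product* emulation if $U(x)=u_1(x)\otimes\dots\otimes u_n(x)$ at every $x$. It is *rotational* if, in addition, each $u_i(x)$ is a spin-$s$ rotation matrix up to a phase.

We shall use three standard facts.

**(A)** For $n\ge2$, every continuous antisymmetric function $\Omega_n\to\mathbb C$ has a zero. To see this, put $x_1=-x_2$ on the unit sphere, fix the other points outside it, and apply the Borsuk–Ulam theorem.

**(B)** Stably isomorphic complex vector bundles of rank $r$ over a CW complex of dimension at most $2r$ are isomorphic [15, Ch. 9].

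**(C)** If $L$ is the complexified tautological line bundle on $\mathbb{RP}^{d-1}$, then $1-L$ has additive order $\delta_d=2^{\lfloor(d-1)/2\rfloor}$ in $K^0(\mathbb{RP}^{d-1})$, and it generates the reduced group [16].

### 2.2 The Bose And Fermi Bundles

More generally, let $M$ be a smooth manifold of dimension $d\ge1$, with a Hermitian bundle $E$ of rank $N$ describing the internal states. Let $C_n(M)$ be the manifold of $n$-element subsets $S\subset M$. Following [7, 8], define bundles on $C_n(M)$ by their fibres:

$$B_n(S)=\bigotimes_{x\in S}E_x,\qquad L(S)=\Lambda^{n}\,\mathbb C^S,\qquad F_n=B_n\otimes L .$$

Here $L$ is the line bundle associated with the sign representation. Sections of $B_n$ are symmetric wave functions, and sections of $F_n$ are antisymmetric ones.

A continuous emulation is therefore a unitary isomorphism $B_n\to F_n$. Any isomorphism can be smoothed and then made unitary by polar decomposition. We write $C_n$ for $C_n(\mathbb R^3)$.

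### 2.3 The Two-Particle Case

Antipodal pairs in a coordinate ball form a copy of $\mathbb{RP}^{d-1}$ in $C_2(M)$. Trivialize $E$ on the ball, and split $\mathbb C^N\otimes\mathbb C^N$ into its symmetric and antisymmetric parts. With $b=N(N-1)/2$, we have on this subspace

$$B_2\cong \mathbb C^b\otimes(1\oplus L)\ \oplus\ \mathbb C^N,\qquad F_2\cong \mathbb C^b\otimes(1\oplus L)\ \oplus\ \mathbb C^N\otimes L.\tag{2}$$

The difference in K-theory is $N(1-L)$. By (C),

$$B_2\cong F_2\quad\Longrightarrow\quad \delta_d \text{ divides } N.\tag{3}$$

For $M=\mathbb R^d$ and $E$ trivial the converse holds, and (2) is valid on the whole of $C_2(M)$. Choose $d-1$ anticommuting Hermitian involutions $\gamma_j$ of size $\delta_d$. If $r$ is the unit vector along $x_1-x_2$, the matrix $r_d+i\sum_{j<d}r_j\gamma_j$ is unitary and odd in $r$. It trivializes $\mathbb C^{\delta_d}\otimes L$, so (2) gives $B_2\cong F_2$ whenever $\delta_d$ divides $N$.

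For spin $\tfrac12$ in three dimensions, one such emulation interchanges the singlet with the triplet state of zero spin component, and acts as $r\cdot\sigma$ on the span of $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$.

## 3 Ranking Sequences For Many Particles

We first settle the discontinuous problem of [1]. Let $\phi_i\in[0,2\pi)$ be the azimuth of the particle in place $i$. We take the azimuths to be distinct, since ties can be broken by a fixed ordering of the particles. Put $d_{ji}=1$ if $\phi_j<\phi_i$, and $d_{ji}=0$ otherwise. The anticlockwise angle from $i$ to $j$ is then $\Delta_{ji}=\phi_j-\phi_i+2\pi d_{ji}$.

A ranking scheme assigns to each place $a$ a sequence of distinct places $q_0,\dots,q_r=a$, whose *rank* is $r$. The particle in place $a$ is described by the angle

$$\phi_{q_0}+\sum_{t=1}^r\Delta_{q_tq_{t-1}}=\phi_a+2\pi W_a,\qquad W_a=\sum_{t=1}^r d_{q_tq_{t-1}}.$$

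This multiplies the symmetric state vector by $f=(-1)^{\sum W_a}$, where the sum runs over the $n$ fermions. The scheme emulates the CSP if $f$ changes sign under every exchange of two fermions and is unchanged under every exchange of two bosons.

### 3.1 The Lower Bound

Choose a configuration in which no azimuth lies between those of the fermions in places $i$ and $j$. Exchanging these two changes $d_{ij}$ and $d_{ji}$, and no other $d$. For $f$ to change sign, the pair $\{i,j\}$ must occur as a step $\{q_{t-1},q_t\}$ in the sequence of some fermion.

There are $n(n-1)/2$ pairs and $n$ such sequences. Some rank is therefore at least $\lceil (n-1)/2\rceil=\lfloor n/2\rfloor$.

### 3.2 An Optimal Scheme

We use Walecki's zigzag paths in the complete graph. Give the bosons rank 0, and label the fermion places by the integers modulo $n$. Let $z_0,z_1,z_2,\dots$ be $0,1,-1,2,-2,\dots$, so that $|z_t-z_{t-1}|=t$. Give place $a$ the sequence

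$$a+z_r,\ \dots,\ a+z_1,\ a+z_0 .$$

For odd $n$ take $r=(n-1)/2$. For even $n$ take $r=n/2$ if $0\le a<n/2$, and $r=n/2-1$ otherwise.

For each $t<n/2$, the steps $\{a+z_{t-1},a+z_t\}$ run once through the pairs at cyclic distance $t$. For even $n$, the steps with $t=n/2$ run once through the opposite pairs. Every pair thus occurs exactly once. Since $d_{ij}=1-d_{ji}$,

$$f=\pm\prod_{i<j}\operatorname{sign}(\phi_j-\phi_i),$$

where the product is over fermions and the overall sign is fixed. This proves conclusion 1. For $n=3$ we recover York's cyclic rule, and for $n=4$ the rank 2 that he anticipated.

## 4 Emulating The Conventional Symmetrization Postulate Continuously

### 4.1 An Identity For Matchings

We use the Frobenius characteristic, which identifies virtual representations of the symmetric groups with symmetric functions in variables $\xi_1,\xi_2,\dots$ [17, Ch. I]. The trivial and sign representations of $S_n$ correspond to $h_n$ and $e_n$. Induction from a product of symmetric groups corresponds to multiplication, and induction from a wreath product corresponds to plethysm $f[g]$.

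A *matching* $\mu$ of a finite set $S$ is a possibly empty collection of disjoint pairs in $S$. Write $S_\mu$ for the set of unmatched points. Define bundles on $C_n(M)$ by

$$A_n(S)=\bigoplus_\mu\ \bigotimes_{\alpha\in\mu}L(\alpha),\qquad A'_n(S)=\bigoplus_\mu L(S_\mu).$$

They are associated with representations of $S_n$ whose characteristics are, respectively,

$$\sum_k h_{n-2k}\,h_k[e_2]\qquad\text{and}\qquad\sum_k e_{n-2k}\,h_k[h_2].$$

Summed over $n$, these are the two sides of

$$\prod_i\frac1{1-\xi_i}\prod_{i<j}\frac1{1-\xi_i\xi_j}=\prod_i(1+\xi_i)\prod_{i\le j}\frac1{1-\xi_i\xi_j},$$

which holds because $(1+\xi)/(1-\xi^2)=1/(1-\xi)$. The two representations are therefore equivalent, and $A_n\cong A'_n$. This equivalence is classical. By Littlewood's identity both sides are the sum of all Schur functions, and $A'_n$ comes from the model of Inglis, Richardson and Saxl [18].

Tensoring with $B_n$ gives an isomorphism of bundles on $C_n(M)$:

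$$\bigoplus_\mu B_{|S_\mu|}(S_\mu)\otimes\bigotimes_{\alpha\in\mu}F_2(\alpha)\ \ \cong\ \ \bigoplus_\mu F_{|S_\mu|}(S_\mu)\otimes\bigotimes_{\alpha\in\mu}B_2(\alpha).\tag{4}$$

### 4.2 From Two Particles To Many

Assume $B_2\cong F_2$. We prove $B_n\cong F_n$ by induction on $n$, the cases $n=0,1$ being trivial.

Let $n\ge3$. The empty matching contributes $B_n$ to the left side of (4) and $F_n$ to the right side. The nonempty matchings contribute bundles $R$ and $R'$, so that

$$B_n\oplus R\cong F_n\oplus R'.$$

For nonempty $\mu$ we have $|S_\mu|<n$. In each such summand, apply the inductive isomorphism to the first factor and a fixed isomorphism $F_2\to B_2$ to every other factor. This rule is continuous in $S$ and uses no ordering of its points, so it defines an isomorphism $R\cong R'$. Adding a bundle complementary to $R$, we see that $B_n$ and $F_n$ are stably isomorphic.

It remains to remove the word "stably". If $N=1$, take determinants. If $N\ge2$, then $N^2\ge d$. This is immediate for $d\le4$, and for $d\ge5$ it follows from (3), since $\delta_d^2\ge2^{d-2}\ge d$. Hence

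$$2\operatorname{rank}B_n=2N^n\ge 2^{n-1}d\ge nd=\dim C_n(M).$$

Fact (B) now gives $B_n\cong F_n$. This proves conclusion 2.

### 4.3 Particles With Spin

Together with Section 2.3, this shows that in $\mathbb R^d$ a continuous emulation exists for all $n$ exactly when $\delta_d$ divides $N$. Since $\delta_3=2$, every half-integer spin in three dimensions admits one for every $n$.

For integer spin, $N^n$ is odd. Equation (1) would then make $\det U(x)$ a continuous antisymmetric function without zeros, contrary to (A). This proves conclusion 3.

For a mixture, take the tensor product of one emulation for each half-integer species and the identity for each integer species. Exchange of two identical particles then produces $(-1)^{2s}$, whatever other particles are present and whatever their spins. This is the property that York required of the CSP in its standard form. His theorem does not apply here, because $U$ is not made of $2\pi$ rotations.

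The emulation preserves the probability density of the $x_i$, but it changes the Hamiltonian. In position space it replaces $\nabla$ by $\nabla+U^{-1}\nabla U$. Fermions are thus described by symmetric wave functions with the same number of components, coupled to a flat gauge potential that is smooth away from collisions.

## 5 Impossibility Of Emulation One Spin At A Time

### 5.1 Reduction To A Single Matrix Function

We claim that *a continuous product emulation exists if and only if $n$ is odd and there is a continuous antisymmetric map $g:\Omega_{n-1}\to U(N)$.* Such a map is the same thing as a trivialization of $\mathbb C^N\otimes L$ on $C_{n-1}$.

Given $g$, put $u_i(x)=g(x_1,\dots,\widehat{x_i},\dots,x_n)$, where the hat denotes omission. An exchange of adjacent places swaps two of the factors and negates the other $n-2$. So (1) holds when $n$ is odd.

Conversely, let $U$ be a continuous product emulation. The tensor product embeds the compact group $PU(N)^n$ in $PU(N^n)$, so the projective classes $[u_i(x)]$ are continuous. By (1),

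$$[u_{\pi(i)}(\pi x)]=[u_i(x)].\tag{5}$$

Since $\Omega_n$ is simply connected, $[u_n]$ lifts to a continuous map $v:\Omega_n\to SU(N)$. For $\pi\in S_{n-1}$, equation (5) gives $v(\pi x)=\chi(\pi)v(x)$. The root of unity $\chi(\pi)$ is independent of $x$ by connectedness. Thus $\chi$ is a character, and it takes a single value $\epsilon=\pm1$ on transpositions. (For $n=2$, put $\epsilon=1$.)

By (5), the map $v_i(x)=v(x_1,\dots,\widehat{x_i},\dots,x_n,x_i)$ lifts $[u_i]$. Hence

$$U=c\cdot v_1\otimes\dots\otimes v_n$$

for a continuous phase $c(x)$. An adjacent exchange swaps two of the $v_i$ and multiplies each of the others by $\epsilon$. By (1), it must multiply $c$ by $-\epsilon^{n-2}$. Fact (A) forbids $c$ to be antisymmetric, so $\epsilon^{n-2}=-1$. Therefore $n$ is odd and $\epsilon=-1$.

Finally, put $g(x_1,\dots,x_{n-1})=v(x_1,\dots,x_{n-1},x_*)$, where $x_*=(1+\sum_{i<n}|x_i|,0,0)$. This map is antisymmetric, which proves the claim.

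We now need the following exact value.

**Lemma.** *For $m\ge2$, the additive order of $1-L$ in $K^0(C_m)$ is $2^{\lfloor\log_2m\rfloor}$.*

The analogous problem for the permutation bundle was studied in [19]. We prove the lemma in the next two subsections.

### 5.2 The Upper Bound On The Order

Let $I$ be the graded group of symmetric functions whose associated virtual bundles vanish in the K-theory of the spaces $C_m$. The bundle of an induced product of representations $W_1,W_2$ has fibre $\bigoplus_{T}W_1(T)\otimes W_2(S\setminus T)$, summed over subsets $T$ of the appropriate size. This operation preserves direct sums and bundle isomorphisms in each argument, so $I$ is an ideal.

The functions $h_j[2h_2]$ and $h_j[2e_2]$ correspond to the bundles

$$\bigoplus_{\mu}\bigotimes_{\alpha\in\mu}\mathbb C^2\qquad\text{and}\qquad\bigoplus_{\mu}\bigotimes_{\alpha\in\mu}\big(\mathbb C^2\otimes L(\alpha)\big)$$

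on $C_{2j}$, where $\mu$ runs over perfect matchings. These are isomorphic, because $\mathbb C^2\otimes L$ is trivial on $C_2$. The $h_j$ generate the ring of symmetric functions, so $f[2h_2]-f[2e_2]\in I$ for every $f$. Taking the power sum $f=p_i$ and using $h_2-e_2=p_2$, we obtain $2p_{2i}\in I$.

Put $w_j=h_j(\xi_1^2,\xi_2^2,\dots)$. Newton's identity $jw_j=\sum_{i=1}^jp_{2i}w_{j-i}$ gives $2jw_j\in I$. The relation $1/(1-\xi)=(1+\xi)/(1-\xi^2)$ gives

$$h_m-e_m=\sum_{1\le j\le m/2}e_{m-2j}\,w_j .$$

So $1-L$ is annihilated by the least common multiple of the even numbers up to $m$.

The bundle $L$ is the complexification of a real line bundle, and is therefore pulled back from some real projective space. By (C), the order of $1-L$ is a power of two. It thus divides $2^{\lfloor\log_2m\rfloor}$.

### 5.3 The Lower Bound On The Order

The argument adapts the familiar doubling of torsion under the Pontryagin square, whose K-theory versions are developed in [20, Ch. IX].

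We define finite complexes $Y_k$ with maps to $C_{2^k}$. Let $Y_1=\mathbb{RP}^2\subset C_2$, and let

$$Y_{k+1}=S^1\times_{\mathbb Z_2}(Y_k\times Y_k)$$

be the mapping torus of the swap. Its map to $C_{2^{k+1}}$ places small copies of two configurations at opposite points of a circle. The pullback of $L$, still written $L$, restricts to $L\boxtimes L$ on the fibre $Y_k\times Y_k$.

We claim that *there is an additive homomorphism $\lambda_k:K^0(Y_k)\to\mathbb Z/2^k$ with $\lambda_k(L)$ odd and $\lambda_k(1)$ even.* For $k=1$ this follows from (C). Assume it for $k$, and put $q=2^k$.

*Step 1: a model space.* Let $Z$ be the Moore space with a 1-cell $a$ and a 2-cell $b$, where $\partial b=qa$. Then $\tilde K^0(Z)=\mathbb Z/q$. Let $Z'$ be the reduced mapping torus of the swap $\tau$ on $Z\wedge Z$.

The nonzero reduced homology groups of $Z\wedge Z$ are $H_2=\mathbb Z/q$, generated by $aa$, and $H_3=\mathbb Z/q$, generated by $ab+ba$. The swap acts on them by $-1$ and $+1$ respectively. By the Wang sequence, the nonzero reduced homology of $Z'$ consists of $H_2=\mathbb Z/2$, $H_4=\mathbb Z/q$, and an extension

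$$0\to\mathbb Z/q\to H_3(Z')\to\mathbb Z/2\to0 .$$

Each cell $y$ of $Z\wedge Z$ gives a further cell $ty$ of $Z'$, with $\partial(ty)=y-\tau y-t\,\partial y$. Since $\partial(ab)=-q\,aa$,

$$\partial(t\,aa)=2\,aa,\qquad \partial(t\,ab)=ab-ba+q\,t\,aa .$$

So $c=ab+\tfrac q2\,t\,aa$ is a cycle, and $2c$ is homologous to $ab+ba$. Hence $H_3(Z')\cong\mathbb Z/2q$.

The reduced cohomology of $Z'$ lies in degrees 3, 4 and 5, so its Atiyah–Hirzebruch spectral sequence has no differentials. Therefore

$$\tilde K^0(Z')\cong H^4(Z')\cong\mathbb Z/2q .$$

*Step 2: squaring $\lambda_k$.* We use the symmetric monoidal category of modules over the commutative ring spectrum $KU$ [21]. By the universal coefficient theorem, $\lambda_k$ is induced by a module map

$$\zeta:KU\wedge Z\to KU\wedge (Y_k)_+ .$$

Indeed, the target is a finite sum of shifts of $KU$ and of modules $KU/r$, and for each of these every homomorphism is realized.

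The smash square of $\zeta$ over $KU$ commutes with the swaps. Stably, a mapping torus is the cofibre of $1-\tau$, so this square extends to a module map $KU\wedge Z'\to KU\wedge(Y_{k+1})_+$. Let

$$\lambda_{k+1}:K^0(Y_{k+1})\to\tilde K^0(Z')\cong\mathbb Z/2q$$

be the induced homomorphism.

*Step 3: parity.* Let $\rho$ be the restriction from $\tilde K^0(Z')$ to $\tilde K^0(Z\wedge Z)$. By the Künneth theorem the latter group is $\mathbb Z/q\otimes\mathbb Z/q=\mathbb Z/q$. By construction,

$$\rho\lambda_{k+1}(L)=\lambda_k(L)^2,\qquad\rho\lambda_{k+1}(1)=\lambda_k(1)^2 .$$

The first value is odd, so $\rho:\mathbb Z/2q\to\mathbb Z/q$ is onto and preserves parity. Thus $\lambda_{k+1}(L)$ is odd and $\lambda_{k+1}(1)$ is even, which completes the induction.

Since $\lambda_k(1-L)$ generates $\mathbb Z/2^k$, the order of $1-L$ on $Y_k$ is a multiple of $2^k$. For $m\ge2^k$, adding distant fixed points maps $Y_k$ into $C_m$ and preserves $L$. This proves the lemma.

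### 5.4 Products And Rotations

Suppose a continuous product emulation exists. By Section 5.1, $n$ is odd and $N(1-L)=0$ on $C_{n-1}$. For odd $n\ge3$ we have $\lfloor\log_2(n-1)\rfloor=\lfloor\log_2n\rfloor$, so the lemma shows that $2^{\lfloor\log_2n\rfloor}$ divides $N$.

Conversely, these conditions make $\mathbb C^N\otimes L$ stably trivial on $C_{n-1}$. That space has the homotopy type of a complex of dimension $2(n-2)$ [22]. By (B) the bundle is trivial if $N\ge n-2$. This inequality holds automatically unless $N=2^{\lfloor\log_2n\rfloor}$, which proves conclusion 4.

Now suppose the emulation is rotational. Conclusion 4 shows that $s$ is half-integer. The classes $[u_i]$ then lie in a faithful copy of $SO(3)$ in $PU(N)$, and we may repeat Section 5.1 with $v$ taking values in $SU(2)$. We obtain an antisymmetric map $\Omega_{n-1}\to SU(2)$, so $2(1-L)=0$ on $C_{n-1}$. The lemma gives $n-1\le3$, and since $n$ is odd, $n=3$.

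For $n=3$, take $g(x_1,x_2)=i\sigma\cdot(x_1-x_2)/|x_1-x_2|$ in the spin-$s$ representation. It is antisymmetric when $s$ is half-integer, so Section 5.1 gives an emulation. This proves conclusion 5. Geometrically, each spin is turned through $\pi$ about the direction joining the other two particles.

## 6 Summary

We have shown that symmetric and antisymmetric state vectors of any number $n\ge2$ of particles in three dimensions are related by a continuous change of spin basis exactly when the spin is half-integer. On any manifold, no obstruction arises for many particles unless one is already present for two. For general $n$ the proof establishes existence and gives no closed formula.

Such a change of basis must entangle the spins whenever $n$ is even or $n\ge 2(2s+1)$. Rotations of individual frames produce the CSP continuously only for three particles. If jumps are allowed, they produce it for every $n$, with least rank $\lfloor n/2\rfloor$.

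One case is left open. We have not decided whether a continuous product emulation exists when $2s+1$ is a power of two and $n$ is odd with $2s+3<n<2(2s+1)$. The first instance is seven particles of spin $\tfrac32$.
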